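\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\mo}{\mathsf m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}{Example}

\title[Finitary isomorphisms beyond the square root]{Finitary isomorphisms of Bernoulli shifts\\ beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p,q$ be finite probability vectors whose information functions have the same first $r\ge2$ moments. We prove that, for a suitable finite probability vector $u$, the Bernoulli shifts $B(p\times u)$ and $B(q\times u)$ are finitarily isomorphic, with both coding lengths having finite moments of all orders $\theta<1-\frac1{2r}$. This gives a negative answer, for every $k\ge3$, to the question of Harvey and Peres whether a finite moment of order $1-\frac1k$ forces the $k$-th information moments to agree. It also shows that for $\frac12\le\theta<\frac34$ entropy and informational variance are complete invariants of stable isomorphism with finite $\theta$-th moments. One step of the proof parallels a technique of towers from coarse geometry.
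\end{abstract}

\maketitle

\section{Introduction}

The problem treated here was posed by N.~Harvey and Y.~Peres at the end of \cite{HP}. It asks which moments of the information of a Bernoulli shift are preserved by finitary codes whose coding length has a given finite moment. We first state a general isomorphism theorem, and then apply it to this problem and to the classification of Bernoulli shifts.

All probability vectors are finite and have positive entries. Logarithms are taken to base $2$. For a probability vector $p$, let $B(p)$ be the two-sided Bernoulli shift with marginal $p$, and let
$$\mo_k(p)=\sum_a p_a(-\log p_a)^k$$
be its $k$-th {\em information moment}. Then $h(p)=\mo_1(p)$ is the entropy and $\sigma^2(p)=\mo_2(p)-\mo_1(p)^2$ is the {\em informational variance}. Both are additive under the product $p\times u=(p_au_b)_{a,b}$.

Let $\varphi:B(p)\to B(q)$ be a homomorphism, that is, a measure-preserving map commuting with the shift. Its {\em coding length} $N_\varphi(x)$ is the least $n$ such that $\varphi(x')_0=\varphi(x)_0$ for almost all $x'$ that agree with $x$ on $[-n,n]$. The map $\varphi$ is
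\begin{itemize}
\item {\em finitary} if $N_\varphi<\infty$ almost surely;
\item a {\em finitary isomorphism} if it is invertible and $\varphi,\varphi^{-1}$ are finitary;
\item a {\em $\theta$-isomorphism} if it is invertible and $\IE N_\varphi^\theta+\IE N_{\varphi^{-1}}^\theta<\infty$.
\end{itemize}
We call $B(p)$ and $B(q)$ {\em stably $\theta$-isomorphic} if $B(p\times u)$ and $B(q\times u)$ are $\theta$-isomorphic for some probability vector $u$.

Keane and Smorodinsky \cite{KS} proved that Bernoulli shifts of equal entropy are finitarily isomorphic. Meshalkin's earlier isomorphism \cite{Me} between $B(\frac12,\frac18,\frac18,\frac18,\frac18)$ and $B(\frac14,\frac14,\frac14,\frac14)$ is a $\theta$-isomorphism for all $\theta<\frac12$. A recent preprint of Gabor \cite{Ga}, which we do not use, reaches this range for arbitrary pairs of equal entropy. At the other end, Parry \cite{Pa} showed that $1$-isomorphisms preserve $\sigma^2$, and Schmidt \cite{Sc} showed that they exist only when $q$ is a permutation of $p$. The variance is in fact preserved much earlier.

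\begin{theorem}[Harvey and Peres \cite{HP}]\label{tHP}
If $h(p)=h(q)$ and there is a finitary homomorphism $\varphi:B(p)\to B(q)$ with $\IE N_\varphi^{1/2}<\infty$, then $\sigma^2(p)=\sigma^2(q)$.
\end{theorem}

For every $\theta<1$, Harvey and Peres also constructed special $\theta$-isomorphic pairs $p,q$ that are not permutations of each other. These results led them to the following question, which as far as we know has remained unanswered.

\begin{problem}[\cite{HP}]
Let $k\ge3$ and $h(p)=h(q)$. Suppose that there is a finitary homomorphism $\varphi:B(p)\to B(q)$ with $\IE N_\varphi^{1-1/k}<\infty$. Does it follow that $\mo_k(p)=\mo_k(q)$?
\end{problem}

Our main result constructs isomorphisms from the equality of finitely many moments alone.

\begin{theorem}[Stable Isomorphism Theorem]\label{tmain}
Let $r\ge2$, and let $p,q$ be probability vectors with $\mo_j(p)=\mo_j(q)$ for $1\le j\le r$. There are a probability vector $u$ and a finitary isomorphism $\varphi:B(p\times u)\to B(q\times u)$ such that
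$$\IP(N_\varphi>n)+\IP(N_{\varphi^{-1}}>n)\le n^{-1+\frac1{2r}+o(1)}\quad\mbox{as $n\to\infty$.}$$
In particular, $\varphi$ is a $\theta$-isomorphism for all $\theta<1-\frac1{2r}$.
\end{theorem}

Taking $r=k-1$, we shall deduce that the answer to the Problem is negative for every $k$, even for isomorphisms.

\begin{theorem}[Non-Invariance of Higher Moments]\label{tneg}
For every $k\ge3$ there are probability vectors $p,q$ with $h(p)=h(q)$ and $\mo_k(p)\ne\mo_k(q)$, and a map $B(p)\to B(q)$ that is a $\theta$-isomorphism for all $\theta<1-\frac1{2k-2}$. This range includes $\theta=1-\frac1k$.
\end{theorem}

\begin{example}
Let $p$ have one entry $\frac14$ and twelve entries $\frac1{16}$. Let $q$ have six entries $\frac18$ and eight entries $\frac1{32}$. Both have entropy $\frac72$ and informational variance $\frac34$, while $\mo_3(q)-\mo_3(p)=\frac32$. The shifts $B(p)$ and $B(q)$ are stably $\theta$-isomorphic for all $\theta<\frac34$. The exponent in the Problem is $\frac23$.
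\end{example}

The case $r=2$ gives a stable converse of Theorem~\ref{tHP}.

\begin{corollary}[Stable Classification]\label{cclass}
Let $\frac12\le\theta<\frac34$. Two Bernoulli shifts $B(p)$, $B(q)$ are stably $\theta$-isomorphic if and only if $h(p)=h(q)$ and $\sigma^2(p)=\sigma^2(q)$.
\end{corollary}

The vector $u$ in Theorem~\ref{tmain} depends only on $r$ and on the smallest entry of $p$ and $q$. We do not know whether it can be omitted, or whether the exponent $1-\frac1{2r}$ is optimal.

The rounding step of our method follows the pattern of the Key Lemma of Banakh and Zarichnyi \cite[Section 6]{BZ}. To match two towers with incompatible branching numbers, they pass to a sparse set of levels and, at each level, apportion many small indivisible pieces among groups of prescribed relative sizes. Rounding costs one piece per group, and the sparseness of the levels makes this error negligible. We do the same with the configurations in a tower of intervals of $\IZ$ (Lemma~\ref{lapp}). The use of markers and nested couplings goes back to \cite{KS}, whose marriage lemma is also a precursor of Lemma~\ref{lapp}.

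Apportionment works only if the probabilities of the matched configurations stay comparable. Our Key Lemma~\ref{lkey} secures this by keeping their first $r-1$ conditional information moments exactly equal. The differences of the $r$-th moments have mean zero, so over an interval of length $L$ they add up to about $\sqrt L$. Such a difference can be stored in about $L^{1/(2r)}$ undecided symbols, which explains the exponent.

\section{Classes and their apportionment}\label{sclass}

Throughout Sections~\ref{sclass}--\ref{sproof} we fix $r\ge2$ and put $\ell=r+2$.

The {\em information function} of a finite probability space is $I(x)=-\log\IP(x)$. A {\em slot} is a pair of finite probability spaces, the {\em source} and the {\em target}, whose information functions have the same first $r$ moments. Each slot is given a {\em capacity}, which is an upper bound for both information functions.

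For a finite family of slots, let $(X,P)$ be the product of the sources and $(Y,Q)$ the product of the targets. A {\em class} is a pair $c=(\mu_c,\nu_c)$ of probability measures on $X$ and $Y$ such that
$$\int I^j\,d\mu_c=\int I^j\,d\nu_c\quad\mbox{for $1\le j<r$.}$$
Here $I$ is always the information function of $P$ or $Q$. The common value for $j=1$ is the {\em mean} of $c$, and $\Delta(c)=\int I^r d\mu_c-\int I^r d\nu_c$ is its {\em defect}. A slot is {\em free} for a measure if the corresponding coordinate is not constant on its support. The {\em size} $s(c)$ is the larger of the total capacities of the free slots of $\mu_c$ and of $\nu_c$.

A {\em decomposition} is a finite family of classes with positive weights $w_c$ such that $\sum w_c\mu_c=P$ and $\sum w_c\nu_c=Q$. It determines the coupling $\sum w_c\,\mu_c\times\nu_c$ of $P$ and $Q$. The support of this coupling is called the {\em relation} of the decomposition.

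\begin{lemma}\label{lbasic}
\begin{enumerate}
\item A product of classes on disjoint families of slots is a class. The defect is additive and the size is subadditive.
\item On $\supp\mu_c$ and $\supp\nu_c$ the function $I$ differs from the mean of $c$ by at most $s(c)$. Moreover, $|\Delta(c)|\le2s(c)^r$.
\item Every decomposition satisfies $\sum w_c\Delta(c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moments of order less than $r$ agree if and only if the cumulants of order less than $r$ agree. In this case $\Delta(c)$ is the difference of the $r$-th cumulants. This gives (1), and shows that $\Delta(c)$ is unchanged when the mean is subtracted from $I$. Only the free slots contribute to the oscillation of $I$ on a support, which gives (2). Finally, $(P,Q)$ is a product of classes with zero defect, which gives (3).
\end{proof}

The next lemma uses some additional uniform slots to make the class recognizable from $x$ alone and from $y$ alone.

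\begin{lemma}[Apportionment]\label{lapp}
Consider a decomposition for a family of slots of total capacity at most $\Lambda$. Suppose that some classes, all of size at most $s$, are labelled regular, and that the remaining irregular classes have total weight $\beta$. Add new slots whose sources and targets are uniform and have $K$ joint values on each side. Then the enlarged family has a decomposition with the following properties.
\begin{enumerate}
\item The marginal of each new class on the old slots is an old class, whose label it inherits. Each irregular old class occurs exactly once, with unchanged weight.
\item Outside a set of measure at most $\beta+4(\Lambda+1)4^s/K$, every source configuration lies in the support of exactly one class, and this class is regular. The same holds for target configurations.
\end{enumerate}
\end{lemma}

\begin{proof}
First we reduce the number of regular classes. Fix an integer $j\in[0,\Lambda]$ and consider those with mean in $[j,j+1)$. Their measures are supported on configurations with $I\le j+1+s$, and there are at most $2^{j+1+s}$ such configurations on each side. By Carath\'eodory's theorem for cones, the sum $\sum w_c(\mu_c,\nu_c)$ over this group is a positive combination of at most $2^{j+2+s}$ of the pairs $(\mu_c,\nu_c)$. Replace the weights accordingly, for every $j$.

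For a class in group $j$, the set $\supp\mu_c$ contains a configuration of probability at most $2^{-j}$. Forgetting its free coordinates increases the probability by a factor of at most $2^s$. Thus $P(\supp\mu_c)\le2^{s-j}$, and
\begin{equation}\label{esupp}
\sum_{c\text{ regular}}P(\supp\mu_c)\le4(\Lambda+1)4^s.
\end{equation}

Now fix $x\in X$. Cut $[0,1)$ into consecutive segments: one of length $w_c\mu_c(x)/P(x)$ for each regular class with $\mu_c(x)>0$, and a last one shared by all irregular classes. Identify the $K$ values of the new slots with the cells $[\frac iK,\frac{i+1}K)$. Extend $\mu_c$ as follows: given $x$, take the cell containing a uniform point of the segment of $c$. The extended measures average to the product of $P$ and the uniform measure. Extend the measures $\nu_c$ in the same way. The new slots add the constant $\log K$ to $I$, so we obtain a decomposition satisfying (1).

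A cell contained in a regular segment belongs to exactly one class. The cells contained in the last segments have total measure at most $\beta$. For a given $x$, the number of the remaining cells is at most the number of regular classes with $\mu_c(x)>0$. So (2) follows from \eqref{esupp} and its analogue for $Q$.
\end{proof}

\section{Towers}\label{stower}

Let $p,q$ be as in Theorem~\ref{tmain}. Choose an integer $\lambda\ge1$ such that all their entries are at least $2^{-\lambda}$.

\subsection{Parameters}
The levels of our tower are the integers $k\ge k_0$. Put
\begin{gather*}
L_k=2^{rk(k+1)},\qquad M_k=L_k/L_{k-1}=2^{2rk},\qquad n_k=M_k^{6r+6},\\
d_k=k+\lceil\sqrt k\,\rceil,\qquad U_{k_0}=1,\qquad U_k=2^{d_k}U_{k-1},\qquad \eta_k=\exp(-2^{\sqrt k}).
\end{gather*}
Then
\begin{equation}\label{easym}
n_k=L_k^{o(1)},\qquad U_k=L_k^{\frac1{2r}+o(1)},\qquad L_{k+1}=L_k^{1+o(1)},
\end{equation}
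and $\eta_k$ decays faster than any power of $L_k$.

Below, $C$ and $\delta$ denote positive constants depending only on $r$. The integer $k_0$ also depends only on $r$. It is taken so large that the finitely many asymptotic inequalities between these parameters used below hold at all levels. Finally, put
$$g=3\lambda L_{k_0},\qquad\gamma_k=gU_k.$$

Let $u$ be the law of an independent pair $(b,e)$, where $e$ is a fair bit, $b=0$ with probability $\frac12$, and $b$ takes each of the values $1,\dots,2^g$ with probability $2^{-g-1}$. A point of $B(p\times u)$ or $B(q\times u)$ is a sequence of triples $(a_i,b_i,e_i)$, $i\in\IZ$. The site $i$ is {\em white} if $b_i=0$ and {\em black} otherwise. The colours are independent and fair.

\subsection{The tower of blocks}

\begin{lemma}\label{ltower}
To almost every sequence $e=(e_i)$ one can assign, measurably and equivariantly, nested partitions of $\IZ$ into intervals, called the blocks of levels $k\ge k_0$, so that:
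\begin{enumerate}
\item blocks of level $k$ have length between $L_k/2$ and $3L_k$;
\item for all large $k$, with probability at least $1-L_k^{-1}$, the bits in $[-k^3L_k,k^3L_k]$ determine the block of level $k$ containing $0$ and all blocks inside it.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_k$ and consider the word consisting of a one followed by $\log L+2$ zeros. It has probability $1/(8L)$ and cannot overlap itself. Call $i$ a {\em $k$-marker} if this word starts at $i$ and at no other point of $[i-L,i+L]$. This has probability at least $3/(32L)$.

Markers are more than $L$ apart, so an interval of length $L$ contains one with probability at least $3/32$. This event depends only on the bits within distance $2L$ of the interval. Hence an interval of length $tL$ contains no marker with probability at most $Ce^{-\delta t}$.

Cut each gap between consecutive $k$-markers, from left to right, into pieces of length $L$ and a last piece of length in $[L,2L)$. For $k>k_0$, move each of these provisional cuts to the nearest cut of level $k-1$ that is not to its right. A cut moves by at most $3L_{k-1}\le L_k/2$, which gives (1).

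Suppose that for every $j\le k$ both intervals $\pm[10L_k,(k^3-2)L_k]$ contain a $j$-marker. Then the bits in $[-k^3L_k,k^3L_k]$ determine all provisional cuts of levels $\le k$ in $[-10L_k,10L_k]$, and hence all actual cuts of these levels in $[-3L_k,3L_k]$. The supposition fails with probability at most $Cke^{-\delta k^3}$, which gives (2).
\end{proof}

A block of level $k>k_0$ consists of between $M_k/6$ and $6M_k$ blocks of level $k-1$, called its {\em sub-blocks}.

\subsection{Coins}
A {\em coin} is a finite set of sites of the same colour. Coins are ordered by their leftmost sites. By induction on $k$ we declare each block of level $k$ {\em rich} or {\em poor}. A rich block receives a {\em stock} of $n_k$ coins of $U_k$ sites each, and a poor block has no stock.

Every block of level $k_0$ is rich. Its stock consists of its first $n_{k_0}$ sites, and its other sites are {\em frozen}.

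In a block of level $k>k_0$, collect the stocks of the sub-blocks and perform $d_k$ rounds of the following variant of von Neumann's pairing \cite{vN}. Group the coins in consecutive pairs, merge each pair of equal colour into one coin, and freeze all other coins.

If at least $3n_k$ coins survive, form three consecutive batches of $n_k$ coins and inspect the colours in the third. The block is rich if the three batches exist and the third has at least $5\ell$ black coins. In that case:
\begin{itemize}
\item the first batch is the stock of the block;
\item the second batch is its {\em register};
\item the first $5\ell$ black coins of the third batch are its {\em spare coins}.
\end{itemize}
All other surviving coins are frozen. In a poor block all surviving coins are frozen.

The {\em record} of a block $J$ of level $k$ consists of the blocks inside $J$ and the outcomes of all comparisons and inspections made in $J$ at levels $\le k$. Up to translation there are finitely many records of each level.

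\begin{lemma}\label{lcoins}
Condition on $e$.
\begin{enumerate}
\item The records of distinct blocks of level $k$ are independent. Given the record of such a block, its stock coins and all register and spare coins inside it are independent of each other and of its frozen sites. Stock and register coins have fair colours, spare coins are black, and on a black coin the values $b_i$ are independent and uniform in $\{1,\dots,2^g\}$.
\item A block of level $k$ is poor with probability at most $\eta_k/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The record of a block depends only on the $b_i$ in that block. Prescribing it amounts to requiring that each stock or register coin be monochromatic, that each spare coin be black, and that the frozen sites satisfy some condition. This proves (1). Likewise, after every round the surviving coins have independent fair colours.

We prove (2) by induction, using Hoeffding's inequality \cite{Ho}. Each sub-block is poor with probability at most $\frac14$. So, except with probability $Ce^{-\delta M_k}$, at least $M_kn_{k-1}/12$ coins are collected. A round applied to $m$ coins leaves at least $m/5$ of them, except with probability $Ce^{-\delta m}$.

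Since $M_k\ge16^k$ and $n_k/n_{k-1}$ is constant, we have $5^{-d_k}M_kn_{k-1}/12\ge3n_k$. The block is therefore poor with probability at most
$$Ce^{-\delta M_k}+C(d_k+1)e^{-\delta n_k}\le\eta_k/3.\qedhere$$
\end{proof}

\subsection{The slots of a block}
A block $J$ of level $k$ with a given record has the following slots.
\begin{itemize}
\item Each site of $J$ gives a slot with source $p$, target $q$ and capacity $\lambda$. It holds the symbol $a_i$.
\item Each register coin of level $j\le k$ in $J$ gives a slot of capacity $2\gamma_j$. Its source and target both have one white value of probability $\frac12$ and $2^{\gamma_j}$ equiprobable black values.
\item Each spare coin of level $j\le k$ in $J$ gives a slot of capacity $2\gamma_j$. Its source and target are both uniform on the $2^{\gamma_j}$ black values.
\end{itemize}
Their total capacity is at most $(\lambda+2g)|J|\le9gL_k$, and slots of total capacity $s$ involve at most $s$ sites.

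Denote the product measures by $P_J$ and $Q_J$. By Lemma~\ref{lcoins}, they are the conditional laws of the slot values in $B(p\times u)$ and $B(q\times u)$, given $e$, the record, and the $b_i$ at frozen and stock sites. Changing the slot values does not change the record.

\section{The Key Lemma}

The following lemma lets us reveal almost everything in a class, at the price of leaving $\ell$ coins of a large register undecided. The first $r-1$ moments remain exactly equal.

\begin{lemma}\label{lkey}
There are $v_0>0$ and $a_0$, depending only on $r$, with the following property. Let $a\ge a_0$ be an integer, let $n=a^{6r+6}$, and let $\rho$ be the binomial law with parameters $n,\frac12$. Let $(\Omega,\mu)$, $(\Omega',\nu)$ be finite probability spaces, and let $A,A'$ be functions on them with values in $[-a,a]$ such that
$$\IE A^j=\IE A'^{\,j}\quad(1\le j<r),\qquad|\IE A^r-\IE A'^{\,r}|\le v_0.$$
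Then there are finite convex combinations $\mu\times\rho=\sum w_c\mu_c$ and $\nu\times\rho=\sum w_c\nu_c$ of probability measures, with the same weights, such that:
\begin{enumerate}
\item for every $c$, the functions $A(\omega)+t$ under $\mu_c$ and $A'(\omega')+t$ under $\nu_c$ have the same moments of order less than $r$;
\item for all $c$ but one exceptional index, of weight at most $e^{-a}$, each of $\mu_c,\nu_c$ is the product of a point mass and a measure on $\ell+1$ consecutive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify a finitely supported signed measure $F$ on $\IZ$ with the Laurent polynomial $\sum_tF(t)\zeta^t$. Substituting $\zeta=e^\tau$ gives its moment generating function. Congruence modulo $(\zeta-1)^j$ is the same as congruence modulo $\tau^j$.

We need kernels that imitate translation by a real number. They come from a classical property of $B$-splines \cite{Sch}. Let $S$ be a sum of $\ell$ independent uniform variables on $[0,1]$, and let $\kappa_\alpha$ be the law of $\lfloor\alpha+S\rfloor$.

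\begin{claim}\label{cspline}
The measure $\kappa_\alpha$ is supported on $\lfloor\alpha\rfloor+\{0,\dots,\ell\}$. It has mass at least $\delta_0=\delta_0(r)>0$ at each point of $\lfloor\alpha\rfloor+\{1,\dots,r+1\}$. There is a power series $\kappa$, independent of $\alpha$, such that $\kappa(0)=1$ and $\kappa_\alpha(e^\tau)\equiv e^{\alpha\tau}\kappa(\tau)\pmod{\tau^{r+1}}$.
\end{claim}

\begin{proof}
The first assertion is clear. The masses in the second are probabilities that $S$ lies in a unit subinterval of $[0,\ell]$, so they are bounded below.

We have $\kappa_\alpha(t)=f(t-\alpha)$, where $f$ is the density of $S$ minus a further independent uniform variable. The Fourier transform of $f$ vanishes to order $\ell+1$ on $2\pi\IZ\setminus\{0\}$. Hence, for $j\le r$, the continuous $1$-periodic function $\alpha\mapsto\sum_t(t-\alpha)^jf(t-\alpha)$ has no nonconstant Fourier modes, and so is constant.
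\end{proof}

Put $v_0=2^{-r-2}\delta_0$ and $v=\IE A^r-\IE A'^{\,r}$. Regard $\Omega,\Omega'$ as disjoint and write $A$ also for $A'$. For $\omega\in\Omega\cup\Omega'$ let $K_\omega=\kappa_{-A(\omega)}$, and let $W^0_\omega$ be the polynomial of degree at most $r$ satisfying
$$W_\omega^0(e^\tau)\equiv e^{A(\omega)\tau}/\kappa(\tau)\pmod{\tau^{r+1}}.$$
Its coefficients are $O(a^r)$. All implied constants depend only on $r$.

The $\mu$-average of $W^0_\omega$ minus its $\nu$-average has degree at most $r$ and is congruent to $v\tau^r/r!$ modulo $\tau^{r+1}$. So it equals $v(\zeta-1)^r/r!$. Define
$$W_\omega=W_\omega^0-\frac v{r!}(\zeta-1)^r\ \mbox{ on $\Omega$},\qquad W_\omega=W^0_\omega\ \mbox{ on $\Omega'$}.$$
Now the two averages of $W_\omega$ are the same polynomial $W$. Moreover, $W_\omega(1)=1$ and
$$1-K_\omega W_\omega=(\zeta-1)^rG_\omega,$$
where $G_\omega$ is a Laurent polynomial with $G_\omega(1)\in\{v/r!,0\}$.

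For large $a$, the support of $G_\omega$ lies in $[-2a,2a]$. Division by $\zeta-1$ amounts to taking partial sums, so the $\ell^1$-norm of $G_\omega$ is $O(a^{2r})$.

Put $j_\omega=\lfloor-A(\omega)\rfloor+1$, $f_\omega=\rho W_\omega$ and $g_\omega=\zeta^{-j_\omega}\rho G_\omega$. For $z\in\IZ$ consider the signed measure
$$\sigma_{\omega,z}=\zeta^z\big(f_\omega(z)K_\omega+g_\omega(z)\zeta^{j_\omega}(\zeta-1)^r\big).$$
It is supported on $\ell+1$ consecutive integers within distance $2a$ of $z$, and it has total mass $f_\omega(z)$. We have the exact identity
\begin{equation}\label{esum}
\sum_z\sigma_{\omega,z}=\rho\big(K_\omega W_\omega+(\zeta-1)^rG_\omega\big)=\rho,
\end{equation}
and Claim~\ref{cspline} gives
\begin{equation}\label{ejet}
e^{A(\omega)\tau}\sigma_{\omega,z}(e^\tau)\equiv f_\omega(z)\,e^{z\tau}\kappa(\tau)\pmod{\tau^r}.
\end{equation}

\begin{claim}\label{cpos}
If $a$ is large and $|z-n/2|\le3n^{2/3}$, then $f_\omega(z)>0$ and $\sigma_{\omega,z}\ge0$.
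\end{claim}

\begin{proof}
Since $\rho(t+1)/\rho(t)=(n-t)/(t+1)$, we have $\rho(z+i)/\rho(z)=1+O(an^{-1/3})$ for $|i|\le4a$. As $a^{2r+1}n^{-1/3}=1/a$, it follows that
$$f_\omega(z)=\rho(z)\big(1+O(1/a)\big),\qquad g_\omega(z)=\rho(z)\big(G_\omega(1)+O(1/a)\big).$$
For large $a$ we get $f_\omega(z)\ge\rho(z)/2$ and $2^r|g_\omega(z)|\le2^{r+1}v_0\rho(z)\le\delta_0f_\omega(z)$. The polynomial $\zeta^{j_\omega}(\zeta-1)^r$ has coefficients of absolute value at most $2^r$, at points where $K_\omega\ge\delta_0$. Hence $\sigma_{\omega,z}\ge0$.
\end{proof}

Let $Z=\{z:|z-n/2|\le2n^{2/3}\}$ and $f=\rho W$. To each triple $c=(\omega,\omega',z)\in\Omega\times\Omega'\times Z$ assign
$$w_c=\frac{\mu(\omega)f_\omega(z)\,\nu(\omega')f_{\omega'}(z)}{f(z)},\qquad
\mu_c=\delta_\omega\times\frac{\sigma_{\omega,z}}{f_\omega(z)},\qquad
\nu_c=\delta_{\omega'}\times\frac{\sigma_{\omega',z}}{f_{\omega'}(z)}.$$
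These measures satisfy (1), by \eqref{ejet}, and have the form required in (2). Since $f$ is both the $\mu$-average and the $\nu$-average of $f_\omega$,
$$\sum_cw_c\mu_c=\sum_{\omega\in\Omega}\mu(\omega)\,\delta_\omega\times\sum_{z\in Z}\sigma_{\omega,z},$$
and similarly for $\nu$.

It remains to examine the remainder $\rho_\omega=\rho-\sum_{z\in Z}\sigma_{\omega,z}$. By \eqref{esum} it equals $\sum_{z\notin Z}\sigma_{\omega,z}$. If $|t-n/2|\le2n^{2/3}+2a$, every term of the latter sum is nonnegative at $t$ by Claim~\ref{cpos}. For all other $t$ we have $\rho_\omega(t)=\rho(t)$. Thus $0\le\rho_\omega\le\rho$.

Also $\rho_\omega(t)=0$ when $|t-n/2|\le n^{2/3}$. By Hoeffding's inequality, the mass of $\rho_\omega$ is at most $2\exp(-2n^{1/3})\le e^{-a}$.

Under $\mu\times\rho$ and $\nu\times\rho$ the function $A+t$ has equal moments of order less than $r$. By subtraction, the two remainders $\mu\times\rho-\sum w_c\mu_c$ and $\nu\times\rho-\sum w_c\nu_c$ have equal masses and equal moments of these orders. If they are nonzero, we normalize them and add them as the exceptional pair.
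\end{proof}

\section{Proof of Theorem~\ref{tmain} (Stable Isomorphism Theorem)}\label{sproof}

\subsection{Constructing the decompositions}
For every block $J$ and every record we construct a decomposition of $(P_J,Q_J)$, with relation $R_J$. All choices are made once for each record up to translation. Put
$$T_k=24\ell\gamma_k.$$
A class of level $k$ is {\em small} if its size is at most $T_k$, and {\em large} otherwise.

At level $k_0$ we take the single class $(P_J,Q_J)$. It is small, since its size is at most $3\lambda L_{k_0}=g$.

Let $J$ have level $k>k_0$ and sub-blocks $J_1,\dots,J_m$. Start with the product of their decompositions. For each choice of classes $c_1,\dots,c_m$, let $c'$ be the product of the small ones and $c''$ the product of the large ones. There are three cases.

\smallskip
(a) The block $J$ is poor. It has no new slots. We keep $c'\times c''$ and call this class {\em failed}.

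\smallskip
(b) The block $J$ is rich and $|\Delta(c')|>v_0\gamma_k^r$. We multiply $c'\times c''$ by the full law of the register of $J$ on both sides, and call the result failed.

\smallskip
(c) The block $J$ is rich and $|\Delta(c')|\le v_0\gamma_k^r$. Apply Lemma~\ref{lkey} with $a=M_k$, $n=n_k$ and $(\mu,\nu)=c'$ restricted to the supports. For $A$ and $A'$ take $I$ minus the mean of $c'$, divided by $\gamma_k$. By Lemma~\ref{lbasic}, they are bounded by $6M_kT_{k-1}/\gamma_k\le M_k$.

We interpret $t$ as the number of black coins in the register of $J$. It has law $\rho$, and the information of the register is $n_k+\gamma_kt$. Giving the register its conditional law given $t$, we turn the pairs from Lemma~\ref{lkey} into classes. The exceptional one is called failed.

The others are subdivided as follows. Suppose that $\mu_c$ has $t\in[t_0,t_0+\ell]$. The register can be sampled by choosing a uniform ordering of its coins, making the first $t$ coins black, and giving them uniform black values. Condition on the ordering and on the values of the first $t_0$ coins. This writes $\mu_c$ as a mixture of measures, each with the same law of $I$ and at most $\ell$ free slots. Do the same for $\nu_c$, and pair the components of the two mixtures with product weights. We obtain classes of size at most $2\ell\gamma_k$.

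Finally, multiply all classes obtained in this case by $c''$.

\smallskip
Call a class {\em regular} if it is not failed and none of the $c_i$ is large. If $J$ is rich, we finish by adding its spare slots with Lemma~\ref{lapp}, where
$$s=2\ell\gamma_k,\qquad K=2^{5\ell\gamma_k},\qquad\Lambda=9gL_k.$$
This increases sizes by at most $10\ell\gamma_k$. In particular, regular classes end up with size at most $T_k/2$.

No step enlarges the supports on the slots of the sub-blocks. Hence
\begin{equation}\label{enest}
(x,y)\in R_J\ \Longrightarrow\ (x|J_i,\,y|J_i)\in R_{J_i}\quad\mbox{for all $i$,}
\end{equation}
where the restrictions are to the slots of $J_i$.

\subsection{Estimating the sizes}
Fix $e$ and a block $J$ of level $k$. Sample the record of $J$, and then a class $c$ according to the weights of the resulting decomposition. Let $H=s(c)$ if $c$ is large and $H=0$ otherwise. Put $\varpi=6r+1$.

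\begin{claim}\label{csize}
We have $\IE(H/T_k)^\varpi\le L_k^{-2}$. If $k>k_0$, then $c$ is irregular with probability at most $L_k^{-1}$.
\end{claim}

\begin{proof}
For $k=k_0$ we have $H=0$. Let $k>k_0$ and assume the first inequality at level $k-1$. Lemma~\ref{lapp} keeps the weights of the irregular classes, and only those can be large. So we may compute in the following experiment: sample the record of $J$, sample the classes $c_i$ independently, and follow (a)--(c).

The pairs consisting of the record of $J_i$ and the class $c_i$ are independent. Let $H_i$ be the analogue of $H$ for $c_i$. By induction, the expected number of large $c_i$ is at most
\begin{equation}\label{elarge}
6M_kL_{k-1}^{-2}=6M_k^3L_k^{-2}\le\tfrac12L_k^{-1}.
\end{equation}

First we estimate the probability of the event $F$ that a failed class is selected. The defect $\Delta(c')$ is the sum of the independent variables $\Delta(c_i)\mathbf 1_{\{c_i\text{ small}\}}$. Each is bounded by $D=2T_{k-1}^r$. By Lemma~\ref{lbasic}(3) we have $\IE\Delta(c_i)=0$, so
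$$\big|\IE\,\Delta(c_i)\mathbf 1_{\{c_i\text{ small}\}}\big|\le2\,\IE H_i^r\le D\,\IE(H_i/T_{k-1})^\varpi\le DL_{k-1}^{-2}.$$
Thus $|\IE\Delta(c')|\le D$. On the other hand, $v_0\gamma_k^r\ge\delta\,2^{rd_k}D$. Hoeffding's inequality gives
$$\IP\big(|\Delta(c')|>v_0\gamma_k^r\big)\le2\exp\big(-\delta\,2^{2rd_k}/M_k\big)\le2\exp\big(-\delta\,2^{2r\sqrt k}\big)\le\eta_k/3.$$
The block is poor with probability at most $\eta_k/3$. The exceptional class in (c) has conditional probability at most $e^{-M_k}\le\eta_k/3$. Hence $\IP(F)\le\eta_k$. Together with \eqref{elarge}, this proves the second assertion.

The final size of the class is at most $T_k/2+V$, where
$$V=\sum_iH_i+9gL_k\mathbf 1_F.$$
If the class is large, then $V>T_k/2$. Therefore $H\le2V$ in all cases.

Let $Y_i$ be the number of large classes $c_j$ with $j\ne i$. Then
$$\Big(\sum_iH_i\Big)^\varpi\le\sum_iH_i^\varpi(1+Y_i)^{\varpi-1}.$$
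The variable $Y_i$ is independent of $H_i$ and is a sum of independent indicators with total mean at most $1$. So $\IE(1+Y_i)^{\varpi-1}\le C$. Using $T_{k-1}/T_k\le2^{-k}$ and $9g\le T_k$, we conclude that
$$\IE(H/T_k)^\varpi\le C\big(2^{-\varpi k}M_kL_{k-1}^{-2}+L_k^\varpi\eta_k\big)
=C\big(2^{-k}L_k^{-2}+L_k^\varpi\eta_k\big)\le L_k^{-2}.\qedhere$$
\end{proof}

\subsection{Constructing the isomorphism}
Let $x=(a_i,b_i,e_i)_{i\in\IZ}$ be a point of $B(p\times u)$. Let $J$ be a block of level $k$, and let $x_J$ be the values of its slots. A site $i\in J$ is {\em settled at level $k$} if
\begin{itemize}
\item $i$ is not in the stock of $J$, and
\item all $y$ with $(x_J,y)\in R_J$ agree on the slots involving $i$.
\end{itemize}
A settled site has an {\em output} $(a_i',b_i',e_i)$. Here $a_i'$ is read from any such $y$. So is $b'_i$, unless $i$ is frozen, in which case $b_i'=b_i$.

Suppose that $x_J$ lies in the support of exactly one class, and that this class is regular. Then at most $n_kU_k+T_k/2$ sites of $J$ are unsettled. By Lemma~\ref{lapp} and Claim~\ref{csize}, given $e$, the supposition fails with probability at most
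$$L_k^{-1}+4(9gL_k+1)2^{-\ell\gamma_k},$$
which is at most $2L_k^{-1}$ for all large $k$. For such $k$, the expected number of unsettled sites of $J$, given $e$, is at most $n_kU_k+T_k/2+6$.

By stationarity, the probability that $0$ is unsettled equals the expected proportion of unsettled sites in the block containing $0$. By \eqref{easym}, this probability is at most
\begin{equation}\label{eeps}
\e_k=\frac2{L_k}\big(n_kU_k+T_k/2+6\big)=L_k^{-1+\frac1{2r}+o(1)}.
\end{equation}
So almost surely every site is settled at some level. Let $\varphi(x)_i$ be the output of $i$ at the first such level. The map $\varphi$ is measurable and commutes with the shift. Exchanging sources and targets, we define in the same way a map $\psi$ on $B(q\times u)$, with the same bound \eqref{eeps}.

\begin{claim}
The map $\varphi$ is an isomorphism from $B(p\times u)$ to $B(q\times u)$, with inverse $\psi$.
\end{claim}

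\begin{proof}
Given a random point $x$ of $B(p\times u)$, define $y^{(k)}$ as follows. Independently in each block $J$ of level $k$, sample the target slot values from the coupling of the decomposition of $J$, conditioned on the source values being $x_J$. Copy from $x$ the bits $e_i$, and the values $b_i$ at frozen and stock sites.

By the description of the conditional laws at the end of Section~\ref{stower}, $y^{(k)}$ has the law of $B(q\times u)$. It has the same records as $x$ at levels $\le k$. By \eqref{enest}, the slot values of $x$ and $y^{(k)}$ are related in every block of level $\le k$. Consequently, for large $k$ and every $i$,
$$\IP\big(y^{(k)}_i\ne\varphi(x)_i\big)\le\e_k,\qquad\IP\big(x_i\ne\psi(y^{(k)})_i\big)\le\e_k.$$
The first inequality shows that $\varphi(x)$ has the law of $B(q\times u)$.

The function $y\mapsto\psi(y)_0$ can be approximated in measure by functions of finitely many coordinates. The points $y^{(k)}$ and $\varphi(x)$ have the same law, and agree on any fixed finite window with probability tending to $1$. Hence $\IP\big(\psi(y^{(k)})_0\ne\psi(\varphi(x))_0\big)\to0$. The second inequality now gives $\psi(\varphi(x))=x$ almost surely. By symmetry, $\psi$ preserves the measure and $\varphi\circ\psi$ is the identity almost everywhere.
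\end{proof}

It remains to estimate the coding length. Suppose that the event in Lemma~\ref{ltower}(2) occurs and that $0$ is settled at level $k$. Then the coordinates of $x$ in $[-k^3L_k,k^3L_k]$ determine the blocks of levels $\le k$ containing $0$, their records and their slot values. So they determine $\varphi(x)_0$. Thus, for large $k$,
$$\IP(N_\varphi>k^3L_k)\le\e_k+L_k^{-1}=L_k^{-1+\frac1{2r}+o(1)}.$$
If $k^3L_k\le n<(k+1)^3L_{k+1}$, then $n=L_k^{1+o(1)}$ by \eqref{easym}. Hence $\IP(N_\varphi>n)\le n^{-1+\frac1{2r}+o(1)}$. The same estimate holds for $\psi=\varphi^{-1}$. \qed

\section{Proof of Theorem~\ref{tneg} (Non-Invariance of Higher Moments)}

Fix $k\ge3$. For each even $j\in[0,k]$, give the vector $\tilde p$ exactly $\binom kj2^j$ entries equal to $2^{1-k-j}$. Define $\tilde q$ in the same way using the odd $j$. The even and the odd binomial coefficients each sum to $2^{k-1}$, so $\tilde p$ and $\tilde q$ are probability vectors. We have
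$$\mo_i(\tilde p)-\mo_i(\tilde q)=2^{1-k}\sum_{j=0}^k(-1)^j\binom kj(k-1+j)^i.$$
This is a $k$-th finite difference of a monic polynomial of degree $i$. It vanishes for $i<k$ and equals $(-1)^k2^{1-k}k!$ for $i=k$.

Apply Theorem~\ref{tmain} to $\tilde p,\tilde q$ with $r=k-1$, and put $p=\tilde p\times u$, $q=\tilde q\times u$. We obtain a map $B(p)\to B(q)$ that is a $\theta$-isomorphism for all $\theta<1-\frac1{2k-2}$.

The information function of a product is a sum of independent terms. The binomial formula therefore gives $h(p)=h(q)$ and
$$\mo_k(p)-\mo_k(q)=\mo_k(\tilde p)-\mo_k(\tilde q)\ne0.$$
Finally, $1-\frac1k<1-\frac1{2k-2}$ because $k>2$. \qed

\section{Proof of Corollary~\ref{cclass} (Stable Classification)}

The ``if'' part is Theorem~\ref{tmain} with $r=2$. Conversely, suppose that $B(p\times u)$ and $B(q\times u)$ are $\theta$-isomorphic for some $\theta\ge\frac12$. They have the same entropy and, by Theorem~\ref{tHP}, the same informational variance. Both quantities are additive, so $h(p)=h(q)$ and $\sigma^2(p)=\sigma^2(q)$. \qed

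\end{document}
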